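\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[shortlabels]{enumitem}
\usepackage{a4}
\usepackage{hyperref}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hk}{\hat{\kappa}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\title{Hamilton--Jacobi equations for controlled gradient flows:\\ Tataru's distance as an infimum of test functions}
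\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conforti, Kraaij and Tonon formulate the Hamilton--Jacobi equation of a controlled gradient flow on a metric space in two ways: with cylindrical test functions, and with test functions containing Tataru's distance. We give a short proof that viscosity sub- and supersolutions in the first sense are sub- and supersolutions in the second. The proof exchanges two suprema and integrates the evolution variational inequality over a short time interval. It needs no compactness, weak topology or large deviation theory. The original theorem is worded for the weakly semicontinuous regularizations of the solutions. An explicit example in $\ell^2$ shows that this wording is false in general. Our statement, for the solutions themselves, corrects it and yields the original comparison principle in full.
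\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cE$ be an energy on a metric space $(E,d)$ that carries a formal Riemannian structure. If the gradient flow of $\cE$ is controlled at quadratic cost in order to collect a discounted reward $h$, the value function formally solves
\begin{equation}\label{eq:HJ}
f-\lambda Hf=h,\qquad Hf=-\ip{\nabla f}{\nabla\cE}+\tfrac12|\nabla f|^2 .
\end{equation}
In the main examples, such as entropies on the Wasserstein space, $\nabla\cE$ is undefined at most points. One therefore replaces $H$ by an upper and a lower bound, both read off from the evolution variational inequality (EVI) satisfied by the flow \cite{AGS08,MS20}.

Two such pairs of bounds are in use. The pair $\widetilde H_\dagger,\widetilde H_\ddagger$ of \cite{CKT21} acts on test functions containing Tataru's distance, and satisfies a comparison principle. The pair $H_\dagger,H_\ddagger$ of \cite{CKT23} acts on smooth functions of finitely many squared distances, and is the one for which solutions are constructed in \cite{CKTT24}. This paper concerns the passage from the cylindrical pair to the Tataru pair, which is the subject of the main theorem of \cite{CKT23}.

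\paragraph{Tataru's distance and smooth test functions}
Tataru \cite{Ta92,Ta94} introduced his distance to treat unbounded nonlinear drifts in infinite dimensions, and Crandall and Lions \cite{CL94} refined the method. The distance is an infimum over a time variable. In Hilbert spaces, Feng \cite{Fe06} reached it from smooth test functions by replacing the infimum with a Laplace integral.

The proof in \cite{CKT23}, which is the only earlier proof in metric spaces that we know of, follows Feng's route. It passes through five intermediate pairs of Hamiltonians and uses Riemann sums, a refinement of Varadhan's lemma, Skorokhod's representation and weak compactness. It also needs a separate argument when the EVI constant is zero. For metric Hamilton--Jacobi equations without a gradient flow drift, a reduction of the test functions to squared distances appears in \cite{MN23}.

\paragraph{Contribution of this work}
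We leave the infimum over time as it is. For a fixed time, the expression under the infimum is, after a slight smoothing, already a cylindrical test function. Choosing the time first and the point second gives Theorem \ref{thm:main}: every subsolution for $H_\dagger$ is a subsolution for $\widetilde H_\dagger$, and likewise for supersolutions. The complete proof is in Sections \ref{sec:prep} and \ref{sec:proof}. Its only outside input is the standard regularity of EVI flows.

Our statement differs from \cite[Theorem 3.15]{CKT23} in two respects.\footnote{Statements and numbering from \cite{CKT23} refer to its arXiv version.} First, we do not assume that $E$ is geodesic, that it has a weak topology with compact energy sublevels on balls, or that $h$ is weakly continuous. Second, we conclude for the subsolution $u$ itself, whereas \cite{CKT23} concludes for its weak upper semicontinuous regularization $u^*$.

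The second change is necessary: \emph{for general $u$ the assertion about $u^*$ is false}, and so is its counterpart for supersolutions (Proposition \ref{prop:example}). The error lies in the preliminary claim of \cite{CKT23} that $u^*$ is again a subsolution for $H_\dagger$. Whenever that claim holds, for instance when $u$ is weakly upper semicontinuous, Theorem \ref{thm:main} gives the original conclusion. The comparison principle \cite[Corollary 3.17]{CKT23} follows with no extra hypothesis (Corollary \ref{cor:comparison}).

Two ingredients are adapted from \cite{CKT23}: combining EVI with the first order condition at an optimal time (Lemma 5.14 there), and moving the base points along the flow to give them finite slope (Lemma 5.17 there). Freezing a nearly optimal parameter is a classical device, familiar from sup-convolutions \cite{CIL92}. What we add is the observation that this device, with an estimate at \emph{almost} optimal times, makes the Laplace approximation and the compactness arguments unnecessary.

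\paragraph{Organization}
Section \ref{sec:idea} describes the argument informally. Section \ref{sec:main} contains the definitions and results. Section \ref{sec:prep} proves the one estimate we need, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. The counterexample is in Appendix \ref{app:example}.

\section{Informal introduction to the argument}\label{sec:idea}

This section is motivation only. Suppose that the EVI constant is zero, and ignore the singularity of $d$ on the diagonal. A Tataru test function then has the form
\[
\tilde f(\pi)=\inf_{t\ge0}F(\pi,t),\qquad F(\pi,t)=\tfrac a2d^2(\pi,\rho)+b\big[t+d(\pi,\mu(t))\big],
\]
where $\mu(\cdot)$ is the gradient flow started at $\mu$. Each $F(\cdot,t)$ is cylindrical, and
\[
\sup_\pi\{u(\pi)-\tilde f(\pi)\}=\sup_t\,\sup_\pi\{u(\pi)-F(\pi,t)\}.
\]
Pick an optimal $t$ on the right. Then let the subsolution property for $F(\cdot,t)$ supply a maximizer $\pi$. The order matters, because the definition of subsolution does not let us prescribe $\pi$.

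The pair $(\pi,t)$ is a joint maximizer. Hence $\pi$ maximizes $u-\tilde f$, and $t$ minimizes $F(\pi,\cdot)$. By the latter fact and EVI,
\[
0\le 1+\frac{\dd^+}{\dd t}d(\pi,\mu(t))\le 1-\frac{\cE(\mu(t))-\cE(\pi)}{d(\pi,\mu(t))}.
\]
The last fraction, multiplied by $b$, is the drift term that $H_\dagger$ assigns to $b\,d(\cdot,\mu(t))$. It is thus at most $b$, which is the drift term that $\widetilde H_\dagger$ assigns to Tataru's distance. In the rigorous proof, maximizers become almost maximizers and the derivative becomes a difference quotient.

\section{The setting and the main results}\label{sec:main}

\subsection{Set-up}

Let $(E,d)$ be a complete metric space, and let $\cE:E\to(-\infty,+\infty]$ be lower semicontinuous with $\cD(\cE)=\{\cE<\infty\}\neq\emptyset$. We write $\cD(I)$ for the set of $\rho\in\cD(\cE)$ at which the slope
\[
|\partial\cE|(\rho)=\limsup_{\pi\to\rho}\frac{(\cE(\rho)-\cE(\pi))^+}{d(\rho,\pi)}
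\]
is finite. Fix $\kappa\in\R$ and put $\hk=\min\{\kappa,0\}$.

\begin{assumption}[EVI flow]\label{ass:EVI}
For each $\mu\in E$ there is a continuous curve $(\mu(t))_{t\ge0}$ with $\mu(0)=\mu$ such that, for all $t>0$, we have $\mu(t)\in\cD(\cE)$ and
\begin{equation}\label{eq:EVI}\tag{EVI}
\frac12\frac{\dd^+}{\dd t}d^2(\pi,\mu(t))\le\cE(\pi)-\cE(\mu(t))-\frac\kappa2d^2(\pi,\mu(t))\qquad\text{for all }\pi\in\cD(\cE).
\end{equation}
The symbol $\dd^+/\dd t$ stands for the upper right Dini derivative.
\end{assumption}

We use the following standard properties of such curves, from \cite[Theorem 3.5]{MS20}.
\begin{enumerate}[(R1)]
\item $\mu(t)\in\cD(I)$ for every $t>0$.
\item The map $t\mapsto\cE(\mu(t))$ is non-increasing on $[0,\infty)$ and continuous on $(0,\infty)$.
\end{enumerate}

The next two assumptions play no role in Theorem \ref{thm:main}. They serve only to state its consequences and to compare it with \cite{CKT23}.

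\begin{assumption}[Weak topology]\label{ass:weak}
There is a topology on $E$, called weak and coarser than the metric one, for which $d$ is lower semicontinuous on $E\times E$, $\cE$ is lower semicontinuous on balls, and all the sets $K^\rho_{c,c'}=\{\pi: d(\pi,\rho)\le c,\ \cE(\pi)\le c'\}$ are compact.
\end{assumption}

\begin{assumption}[Geodesics]\label{ass:geo}
The space $E$ is geodesic. Moreover, any $\rho\in\cD(I)$ and $\pi\in\cD(\cE)$ are joined by a constant speed geodesic $\zeta:[0,1]\to E$, starting at $\rho$, with the following property. For each $\theta>0$ there are $\tau>0$ and a curve $\zeta_\theta:[0,\tau]\to E$ with
\[
\limsup_{t\downarrow0}\frac{d(\zeta_\theta(t),\zeta(t))}{t}\le\theta,\qquad
\liminf_{t\downarrow0}\frac{\cE(\zeta_\theta(t))-\cE(\rho)}{t}\le|\partial\cE|(\rho)\big(d(\rho,\pi)+\theta\big).
\]
\end{assumption}

\subsection{The two pairs of Hamiltonians}

We write the operators of \cite[Definitions 3.10 and 3.13]{CKT23} in a notation that treats upper and lower bounds together. For $\pi\in E$, $\rho\in\cD(\cE)$, $a>0$, $\ell\ge0$ and a sign $\sigma\in\{+,-\}$, put
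\begin{align*}
B(\pi,\rho)&=\cE(\rho)-\cE(\pi)-\frac\kappa2d^2(\pi,\rho),\\
G^\sigma_{a,\rho}(\pi,\ell)&=aB(\pi,\rho)+\sigma\frac{a^2}2d^2(\pi,\rho)+a\ell\,d(\pi,\rho)+\frac{\ell^2}2 .
\end{align*}
Both equal $-\infty$ when $\cE(\pi)=\infty$, and $G^\sigma_{a,\rho}$ is non-decreasing in $\ell$.

\begin{definition}[Cylindrical Hamiltonians]\label{def:cyl}
Take $a>0$, $k\ge1$, points $\rho,\mu_1,\dots,\mu_k\in\cD(I)$, and a smooth $\varphi:[0,\infty)^k\to\R$ with all $\partial_i\varphi>0$. Write $d^2(\pi,\bm\mu)=(d^2(\pi,\mu_i))_{i\le k}$ and $q_i(\pi)=\partial_i\varphi(\frac12d^2(\pi,\bm\mu))$. Let $A^\sigma$ be the set of all pairs $(f,g)$ of the form
\begin{align*}
f(\pi)&=\frac a2d^2(\pi,\rho)+\varphi\Big(\frac12d^2(\pi,\bm\mu)\Big),\\
g(\pi)&=G^\sigma_{a,\rho}\Big(\pi,\sum_{i=1}^kq_i(\pi)d(\pi,\mu_i)\Big)+\sum_{i=1}^kq_i(\pi)B(\pi,\mu_i).
\end{align*}
Then $H_\dagger=A^+$ and $H_\ddagger=\{(-f,-g):(f,g)\in A^-\}$.
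\end{definition}

\begin{definition}[Tataru Hamiltonians]\label{def:tat}
Tataru's distance is
\[
d_T(\pi,\mu)=\inf_{t\ge0}\big\{t+e^{\hk t}d(\pi,\mu(t))\big\}.
\]
Let $\widetilde A^\sigma$ be the set of all pairs $(\tilde f,\tilde g)$ of the form
\[
\tilde f(\pi)=\frac a2d^2(\pi,\rho)+b\,d_T(\pi,\mu)+c,\qquad \tilde g(\pi)=G^\sigma_{a,\rho}(\pi,b)+b,
\]
with $a,b>0$, $c\in\R$, $\rho\in\cD(\cE)$ and $\mu\in E$. Then $\widetilde H_\dagger=\widetilde A^+$ and $\widetilde H_\ddagger=\{(-\tilde f,-\tilde g):(\tilde f,\tilde g)\in\widetilde A^-\}$.
\end{definition}

\subsection{Main results}

The notion of solution is that of \cite{CKT21,CKT23}.

\begin{definition}\label{def:visc}
Let $A$ be a set of pairs of functions, $\lambda>0$ and $h\in C_b(E)$. A bounded upper semicontinuous $u$ is a \emph{viscosity subsolution} of $f-\lambda Af=h$ if each $(f,g)\in A$ admits a sequence $(\pi_n)$ in $E$ with
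\[
\lim_n\,(u-f)(\pi_n)=\sup_E\,(u-f),\qquad\limsup_n\,(u-\lambda g-h)(\pi_n)\le0 .
\]
A bounded lower semicontinuous $v$ is a \emph{viscosity supersolution} if each $(f,g)\in A$ admits a sequence with
\[
\lim_n\,(v-f)(\pi_n)=\inf_E\,(v-f),\qquad\liminf_n\,(v-\lambda g-h)(\pi_n)\ge0 .
\]
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass:EVI} holds, and let $\lambda>0$ and $h\in C_b(E)$.
\begin{enumerate}[(a)]
\item Every viscosity subsolution of $f-\lambda H_\dagger f=h$ is a viscosity subsolution of $f-\lambda\widetilde H_\dagger f=h$.
\item Every viscosity supersolution of $f-\lambda H_\ddagger f=h$ is a viscosity supersolution of $f-\lambda\widetilde H_\ddagger f=h$.
\end{enumerate}
\end{theorem}

Under Assumption \ref{ass:weak}, let $u^*$ be the least weakly upper semicontinuous function above $u$, and $v_*$ the greatest weakly lower semicontinuous function below $v$. Applying Theorem \ref{thm:main} to these functions gives the conclusion of \cite[Theorem 3.15]{CKT23} whenever $u^*$ is a subsolution for $H_\dagger$, respectively $v_*$ is a supersolution for $H_\ddagger$. This includes all weakly upper semicontinuous subsolutions and all weakly lower semicontinuous supersolutions. It also includes the regularized value functions of \cite{CKTT24}, for which these properties are proved directly. Without such a proviso the conclusion fails.

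\begin{proposition}\label{prop:example}
Let $E=\ell^2$ with its usual weak topology, $\cE(x)=\sqrt{1+|x|^2}$, $\kappa=0$ and $\lambda=1/3$. Then Assumptions \ref{ass:EVI}, \ref{ass:weak} and \ref{ass:geo} hold, and there are a weakly continuous $h\in C_b(E)$ and smooth functions $u,v$ such that:
\begin{enumerate}[(a)]
\item $u$ is a viscosity subsolution of $f-\lambda H_\dagger f=h$, but $u^*$ is not a viscosity subsolution of $f-\lambda\widetilde H_\dagger f=h$;
\item $v$ is a viscosity supersolution of $f-\lambda H_\ddagger f=h$, but $v_*$ is not a viscosity supersolution of $f-\lambda\widetilde H_\ddagger f=h$.
\end{enumerate}
\end{proposition}

The regularizations are not needed for uniqueness. We quote the following result, which is used only in Corollary \ref{cor:comparison}.

\begin{theorem}[{\cite[Theorem 2.13 and Remark 2.14]{CKT21}}]\label{thm:comparison}
Suppose that Assumptions \ref{ass:EVI} and \ref{ass:geo} hold. Let $\lambda>0$, and let $h^\dagger,h^\ddagger\in C_b(E)$ be uniformly continuous on each set $K^\rho_{c,c'}$. If $u$ is a viscosity subsolution of $f-\lambda\widetilde H_\dagger f=h^\dagger$ and $v$ is a viscosity supersolution of $f-\lambda\widetilde H_\ddagger f=h^\ddagger$, then $\sup_E(u-v)\le\sup_E(h^\dagger-h^\ddagger)$.
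\end{theorem}

\begin{corollary}\label{cor:comparison}
Theorem \ref{thm:comparison} remains true with $H_\dagger,H_\ddagger$ in place of $\widetilde H_\dagger,\widetilde H_\ddagger$. If Assumption \ref{ass:weak} also holds, it applies to all weakly continuous $h^\dagger,h^\ddagger\in C_b(E)$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorems \ref{thm:main} and \ref{thm:comparison}. For the second, suppose that a weakly continuous $h$ is not uniformly continuous on $K=K^\rho_{c,c'}$. Then there are $\pi_n,\pi_n'\in K$ with $d(\pi_n,\pi_n')\to0$ and $|h(\pi_n)-h(\pi_n')|\ge\eta>0$. A weak cluster point $(\pi,\pi')\in K\times K$ of these pairs satisfies both $d(\pi,\pi')=0$ and $|h(\pi)-h(\pi')|\ge\eta$, which is impossible.
\end{proof}

\section{Preparation for the proof: almost optimal times}\label{sec:prep}

Fix $\mu\in E$. For $\pi\in E$ and $t\ge0$, set
\[
R_\eps(\pi,t)=\sqrt{\eps^2+e^{2\hk t}d^2(\pi,\mu(t))}\quad(\eps\ge0),\qquad
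p_\eps(\pi,t)=\frac{e^{2\hk t}}{R_\eps(\pi,t)}\quad(\eps>0).
\]
Thus $d_T(\pi,\mu)=\inf_{t\ge0}\{t+R_0(\pi,t)\}$. Since $\hk\le0$, we have
\begin{equation}\label{eq:p}
0<p_\eps(\pi,t)\le1/\eps,\qquad p_\eps(\pi,t)\,d(\pi,\mu(t))\le1 .
\end{equation}

\begin{lemma}\label{lem:time}
Fix $\eps>0$. Let $(\pi_n,t_n)$ be a bounded sequence in $\cD(\cE)\times[\eps,\infty)$, and let $0<\delta_n\to0$. Suppose that
\begin{equation}\label{eq:almost}
t_n+R_\eps(\pi_n,t_n)\le t+R_\eps(\pi_n,t)+\delta_n\qquad\text{for all }t\ge t_n .
\end{equation}
Then $\limsup_n\,p_\eps(\pi_n,t_n)\,B(\pi_n,\mu(t_n))\le1$.
\end{lemma}

\begin{proof}
By \eqref{eq:EVI} and $\hk\le\kappa$, for $t>0$ we have
\begin{equation}\label{eq:dini}
\begin{aligned}
\frac12\frac{\dd^+}{\dd t}R_\eps^2(\pi_n,t)
&\le e^{2\hk t}\Big[\cE(\pi_n)-\cE(\mu(t))+\Big(\hk-\frac\kappa2\Big)d^2(\pi_n,\mu(t))\Big]\\
&\le-e^{2\hk t}B(\pi_n,\mu(t)).
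\end{aligned}
\end{equation}
Put $s_n=\sqrt{\delta_n}$, and let $\beta_n$ be the minimum of $B(\pi_n,\mu(t))$ over $t\in[t_n,t_n+s_n]$. The term $\cE(\pi_n)$ cancels in the difference $B(\pi_n,\mu(t_n))-B(\pi_n,\mu(t))$. The sequence $(\pi_n)$ is bounded, and by (R2) both $\mu(\cdot)$ and $\cE(\mu(\cdot))$ are uniformly continuous on compact subsets of $(0,\infty)$. Hence
\begin{equation}\label{eq:beta}
B(\pi_n,\mu(t_n))-\beta_n\to0 .
\end{equation}

Write $x_n=R_\eps(\pi_n,t_n)$ and $y_n=R_\eps(\pi_n,t_n+s_n)$. Then
\[
-s_n-s_n^2\ \le\ y_n-x_n\ \le\ \frac{y_n^2-x_n^2}{2x_n}\ \le\ -\frac{\beta_n}{x_n}\int_{t_n}^{t_n+s_n}e^{2\hk t}\,\dd t .
\]
The first inequality is \eqref{eq:almost} and the second is $(y_n-x_n)^2\ge0$. The third follows from \eqref{eq:dini}, because a continuous function with non-positive upper right derivative is non-increasing. Rearranging,
\[
p_\eps(\pi_n,t_n)\,\beta_n\le\frac{s_n+s_n^2}{\int_0^{s_n}e^{2\hk t}\,\dd t}\longrightarrow1 .
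\]
The claim now follows from \eqref{eq:beta} and $0<p_\eps\le1/\eps$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

A function $v$ is a supersolution of $f-\lambda H_\ddagger f=h$ exactly when $-v$ is a subsolution of $f-\lambda A^-f=-h$. The same relation holds between $\widetilde H_\ddagger$ and $\widetilde A^-$. So for both (a) and (b) it suffices to show, for either sign $\sigma$, that a subsolution $u$ of $f-\lambda A^\sigma f=h$ is a subsolution of $f-\lambda\widetilde A^\sigma f=h$.

Fix $(\tilde f,\tilde g)\in\widetilde A^\sigma$ with parameters $a,b,c,\rho,\mu$. The constant $c$ plays no role, and we take $c=0$. For $\eps\ge0$ define
\begin{align*}
F_\eps(\pi,t)&=\frac a2d^2(\pi,\rho(\eps))+b\big[t+R_\eps(\pi,t)\big],\\
S_\eps&=\sup_{\pi\in E,\ t\ge\eps}\big\{u(\pi)-F_\eps(\pi,t)\big\}.
\end{align*}
Each $S_\eps$ is finite, and $S_0=\sup_E(u-\tilde f)$.

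\subsection{Choosing the time, then the point}

Fix $\eps>0$. For $t\ge\eps$, the points $\rho(\eps)$ and $\mu(t)$ lie in $\cD(I)$ by (R1). Therefore $F_\eps(\cdot,t)$ is a test function of Definition \ref{def:cyl}, with $k=1$ and
\[
\varphi(r)=bt+b\sqrt{\eps^2+2e^{2\hk t}r},\qquad q_1(\pi)=b\,p_\eps(\pi,t).
\]
Let $g_t$ be the corresponding function with $(F_\eps(\cdot,t),g_t)\in A^\sigma$. By \eqref{eq:p} and the monotonicity of $G^\sigma$ in $\ell$,
\begin{equation}\label{eq:gt}
g_t(\pi)\le G^\sigma_{a,\rho(\eps)}(\pi,b)+b\,p_\eps(\pi,t)\,B(\pi,\mu(t)).
\end{equation}

For each $n\ge1$, first choose $t_n\ge\eps$ with $\sup_E\{u-F_\eps(\cdot,t_n)\}>S_\eps-1/n$. The subsolution property for the test function $F_\eps(\cdot,t_n)$ then provides a point $\pi_n$ with
\begin{equation}\label{eq:pin}
u(\pi_n)-F_\eps(\pi_n,t_n)>S_\eps-\frac1n,\qquad(u-\lambda g_{t_n}-h)(\pi_n)\le\frac1n .
\end{equation}
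The second inequality forces $\cE(\pi_n)<\infty$. The first bounds $F_\eps(\pi_n,t_n)$ from above, so the sequence $(\pi_n,t_n)$ is bounded. Since $u(\pi_n)-F_\eps(\pi_n,t)\le S_\eps$ for all $t\ge\eps$, the first inequality also gives \eqref{eq:almost} with $\delta_n=1/(bn)$.

Lemma \ref{lem:time} therefore applies. Combining it with \eqref{eq:gt} and \eqref{eq:pin} and taking $n$ large, we obtain a pair $(\pi^\eps,t^\eps)$ such that
\begin{gather}
u(\pi^\eps)-F_\eps(\pi^\eps,t^\eps)\ge S_\eps-\eps,\label{eq:one}\\
u(\pi^\eps)-\lambda\big[G^\sigma_{a,\rho(\eps)}(\pi^\eps,b)+b\big]-h(\pi^\eps)\le\eps.\label{eq:two}
\end{gather}

\subsection{Removing the smoothing}

Now let $\eps\downarrow0$. The flow curves are continuous, so $F_\eps(\pi,t+\eps)\to F_0(\pi,t)$ for every $\pi\in E$ and $t\ge0$. Hence
\begin{equation}\label{eq:S}
\liminf_{\eps\downarrow0}S_\eps\ge S_0 .
\end{equation}
By \eqref{eq:one} and \eqref{eq:S}, $F_\eps(\pi^\eps,t^\eps)$ stays bounded, and so does $d(\pi^\eps,\rho(\eps))$. Since $\rho(\eps)\to\rho$, replacing $\rho(\eps)$ by $\rho$ changes $d(\pi^\eps,\rho(\eps))$ and its square by $o(1)$. We also have $t+R_\eps(\pi,t)\ge d_T(\pi,\mu)$, and $\cE(\rho(\eps))\le\cE(\rho)$ by (R2). Consequently
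\[
\tilde f(\pi^\eps)\le F_\eps(\pi^\eps,t^\eps)+o(1),\qquad G^\sigma_{a,\rho(\eps)}(\pi^\eps,b)+b\le\tilde g(\pi^\eps)+o(1).
\]
Inserting these bounds in \eqref{eq:one} and \eqref{eq:two}, and using \eqref{eq:S}, we get
\[
\liminf_{\eps\downarrow0}\,(u-\tilde f)(\pi^\eps)\ge S_0=\sup_E\,(u-\tilde f),\qquad\limsup_{\eps\downarrow0}\,(u-\lambda\tilde g-h)(\pi^\eps)\le0 .
\]
Thus $(\pi^{1/j})_{j\ge1}$ is a sequence as required by Definition \ref{def:visc}. This proves Theorem \ref{thm:main}.\qed

\appendix

\section{Weak regularization does not preserve solutions}\label{app:example}

\subsection{Proof of Proposition \ref{prop:example}}

The energy $\cE(x)=\sqrt{1+|x|^2}$ is smooth and convex. Its gradient $\nabla\cE=x/\cE$ is Lipschitz, with $|\nabla\cE|\le1$. Convexity gives
\begin{equation}\label{eq:convex}
\ip{y-x}{\nabla\cE(x)}\le\cE(y)-\cE(x)=B(x,y),
\end{equation}
so the solutions of $\dot x=-\nabla\cE(x)$ satisfy \eqref{eq:EVI} with $\kappa=0$. Assumption \ref{ass:weak} holds because continuous convex functions are weakly lower semicontinuous and bounded closed convex sets are weakly compact. Assumption \ref{ass:geo} holds with $\zeta_\theta=\zeta$ the straight segment.

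Let $(e_n)$ be the standard basis, and let $H$ be the operator in \eqref{eq:HJ}, which is now defined on all $C^1$ functions. Set
\[
\psi(x)=\arctan x_1,\qquad w=\frac1\cE,\qquad h=\psi-\frac\lambda2|\nabla\psi|^2,\qquad u=\psi-w,\qquad v=\psi+w .
\]
The functions $\psi$ and $h$ are bounded continuous functions of $x_1$ alone, so they are weakly continuous.

\medskip\noindent\textit{Step 1: $u$ and $v$ are a classical sub- and supersolution.}
Expanding $H$ gives
\begin{multline*}
(\psi\pm w)-\lambda H(\psi\pm w)-h\\
=\pm w+\lambda\Big[\ip{\nabla\psi}{\nabla\cE}\pm\ip{\nabla w}{\nabla\cE}\mp\ip{\nabla\psi}{\nabla w}-\tfrac12|\nabla w|^2\Big].
\end{multline*}
Here $|\ip{\nabla\psi}{\nabla\cE}|=w|x_1|/(1+x_1^2)\le w/2$, $|\nabla\psi|\le1$ and $|\nabla w|\le w^2\le w\le1$. So the bracket is at most $3w$ in absolute value. As $\lambda=1/3$, we obtain
\[
u-\lambda Hu\le h,\qquad v-\lambda Hv\ge h\qquad\text{on }E .
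\]

\noindent\textit{Step 2: they are a viscosity sub- and supersolution.}
Let $(f,g)\in H_\dagger$. Then $f$ is $C^1$ and bounded below, with
\[
\nabla f(x)=a(x-\rho)+z,\qquad z=\sum_iq_i(x)(x-\mu_i),\qquad|z|\le\sum_iq_i(x)|x-\mu_i| .
\]
By \eqref{eq:convex} and the triangle inequality, $Hf\le g$. Ekeland's principle \cite{Ek74} implies that a $C^1$ function on a Hilbert space that is bounded above has a maximizing sequence along which its gradient tends to zero. Let $(x^n)$ be such a sequence for $u-f$. Since $\nabla u$ and $\nabla\cE$ are bounded, $(Hu-Hf)(x^n)\to0$. By Step 1,
\[
(u-\lambda g-h)(x^n)\le(u-\lambda Hu-h)(x^n)+o(1)\le o(1).
\]
For $(f,g)\in H_\ddagger$ we have $\nabla f=-a(x-\rho)-z$. Now \eqref{eq:convex} and the bound $\frac12|\nabla f|^2\ge\frac{a^2}2|x-\rho|^2-a|x-\rho||z|$ give $Hf\ge g$. The same argument, applied to $f-v$, shows that $v$ is a supersolution.

\medskip\noindent\textit{Step 3: $u^*=v_*=\psi$.}
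We have $u^*\le\psi$, because $\psi\ge u$ is weakly continuous. For $x\in E$ and $L>0$, the sequence $x+Le_n$ converges weakly to $x$. Hence
\[
u^*(x)\ge\lim_nu(x+Le_n)=\psi(x)-(1+|x|^2+L^2)^{-1/2}.
\]
Letting $L\to\infty$ gives $u^*=\psi$. In the same way $v_*=\psi$. The argument is equally valid if the regularizations are defined with sequences.

\medskip\noindent\textit{Step 4: $\psi$ is neither a subsolution for $\widetilde H_\dagger$ nor a supersolution for $\widetilde H_\ddagger$.}
Let $Q(x)=\psi(x)-\frac12|x-\frac12e_1|^2$. Then $\nabla Q(e_1)=0$. Since $|\arctan''|\le3\sqrt3/8<2/3$, we have
\begin{equation}\label{eq:Q}
Q(x)\le Q(e_1)-\tfrac16|x-e_1|^2 .
\end{equation}
Take $b=1/10$, and note that
\[
\eta:=\cE(e_1)-\cE(\tfrac12e_1)-\tfrac32b-\tfrac12b^2=\sqrt2-\tfrac12\sqrt5-0.155>0 .
\]
Note also that $(\psi-h)(\pm e_1)=\lambda/8$.

Let $(f,g)\in\widetilde H_\dagger$ have parameters $a=1$, $b$, $c=0$, $\rho=\frac12e_1$ and $\mu=e_1$. Then $\psi-f=Q-b\,d_T(\cdot,e_1)$. The function $d_T(\cdot,e_1)$ is non-negative and vanishes at $e_1$. So by \eqref{eq:Q}, every maximizing sequence of $\psi-f$ converges in norm to $e_1$. The function $g$ is continuous, with $g(e_1)=\frac18-\eta$. Along every maximizing sequence we therefore have $\psi-\lambda g-h\to\lambda\eta>0$. This proves (a).

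Finally, let $(f,g)\in\widetilde H_\ddagger$ have parameters $a=1$, $b$, $c=0$, $\rho=-\frac12e_1$ and $\mu=-e_1$. Then $(\psi-f)(x)=-Q(-x)+b\,d_T(x,-e_1)$, so every minimizing sequence converges in norm to $-e_1$. Now $g(-e_1)=\frac18+\eta$, and along every minimizing sequence $\psi-\lambda g-h\to-\lambda\eta<0$. This proves (b).\qed

\subsection{The regularization step in the original proof}

Lemmas 4.3 and 5.1 of \cite{CKT23} assert that $u^*$ inherits the subsolution property for $H_\dagger$. Their proof rests on the identity $(u-f)^*=u^*-f$, from which it deduces
\begin{equation}\label{eq:false}
\sup_E\,(u^*-f)=\sup_E\,(u-f).
\end{equation}
The identity is correct for weakly continuous $f$. The test functions, however, are in general only weakly lower semicontinuous.

In fact, if a bounded upper semicontinuous $u$ satisfies \eqref{eq:false} for all test functions of $H_\dagger$, then $u^*=u$. To see this, fix $\pi\in E$ and use (R1) to choose $\rho_j\in\cD(I)$ with $d(\pi,\rho_j)\le1/j$. The function $f_j=j\,d^2(\cdot,\rho_j)$ is a test function of $H_\dagger$, and \eqref{eq:false} gives
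\[
u^*(\pi)\le\frac1j+\sup_E\,(u-f_j).
\]
As $j\to\infty$, $f_j$ tends to infinity uniformly outside any ball centred at $\pi$. By the boundedness and upper semicontinuity of $u$, the upper limit of the right-hand side is at most $u(\pi)$.

So \eqref{eq:false} holds for all test functions only when $u^*=u$, and in that case the conclusion of \cite[Theorem 3.15]{CKT23} is the conclusion of Theorem \ref{thm:main}.

\end{document}
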